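\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\orth}{\bar\rho}
\newcommand{\ar}{\lvert\rho\rvert}
\newcommand{\az}{\mathsf a}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Ai}{Ai}

\title{Exact Right-Tail Asymptotics of the Absorbed SABR Model:\\
Proof of a Conjecture of Cao and Huang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
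\maketitle

\begin{abstract}
Let $P(k)$ be the probability that the SABR forward, absorbed at zero, ends above $f_0e^k$
at a fixed maturity. Cao and Huang found $\ln P(k)$ up to an error $o(k^2)$. We find it up to
an error $o(1)$, for every $\beta\in[0,1)$ and every correlation $\rho\in(-1,1]$; for
$\rho=-1$ the forward is bounded. For $\rho<0$ and $\beta>0$, the tail is asymptotic to
$k^{-9/8}$ times the exponential of a polynomial of degree eight in $k^{1/4}$. Its $k^{3/2}$
coefficient is the one that Cao and Huang conjectured. For $\rho<0$ and $\beta=0$ the
prefactor is $k^{-7/6}$ and the first correction is an Airy term of order $k^{4/3}$. For
$\rho\ge0$ we give the equivalent in closed form. The results determine the implied
volatility up to $o(k^{-2})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The leading term of the logarithm of a tail probability leaves the probability itself
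undetermined, possibly by a factor larger than every power of the strike. For the absorbed
SABR diffusion with negative correlation this factor is indeed that large, and we compute
it. The main theorem is an asymptotic equivalent of the right tail. Equivalents of the
density and the call price, and the rate at which the smile approaches its limit, come with
it.

\subsection{The Problem and the Conjecture of Cao and Huang}
In the SABR model \cite{HKLW} the forward $F$ and its volatility $a$ solve
\begin{equation}\label{eq:sabr}
dF_t=a_tF_t^\beta\,dW_t,\qquad da_t=\nu a_t\,dZ_t,\qquad d\langle W,Z\rangle_t=\rho\,dt,
\end{equation}
with $F_0=f_0>0$, $a_0=\alpha>0$ and $\nu>0$. We allow $\beta\in[0,1)$ and $\rho\in[-1,1]$,
and we stop $F$ when it reaches zero, also for $\beta=0$. Fix a maturity $T>0$ and put
\[
P(k):=\Prob(F_T\ge f_0e^k),\qquad \mathcal C(k):=\E(F_T-f_0e^k)^+ .
\]
Let $\sigma_{\BS}(k)$ be the Black--Scholes volatility implied by $\mathcal C(k)$.

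Henry-Labord\`ere \cite{HL} conjectured that $\sigma_{\BS}(k)\to\nu/(1-\beta)$ as
$k\to\infty$. Cao and Huang \cite[Theorem~1.1]{CH} showed that this is true for $\rho\ge0$
and false for $\rho<0$. For $\beta\in(0,1)$ and $\ar<1$ they proved
\begin{equation}\label{eq:CH}
-\ln P(k)=\frac{k^2}{2\sigma_\infty^2T}+o(k^2),\qquad
\sigma_\infty:=\frac{\nu\sqrt{1-\min(\rho,0)^2}}{1-\beta},
\end{equation}
so that $\sigma_{\BS}(k)\to\sigma_\infty$. A formal spectral calculation led them to predict
the next term.

\begin{conjecture}[{\cite[Conjecture~8.1]{CH}}]\label{conj}
If $\beta\in(0,1)$ and $\rho\in(-1,0)$, then
\[
-\ln P(k)=\frac{k^2}{2\sigma_\infty^2T}
+\frac{\sqrt{2\beta}\,(1-\beta)\ar}{\nu(1-\rho^2)\sqrt T}\,k^{3/2}+o(k^{3/2}).
\]
\end{conjecture}

They also list as open a rate of convergence for the implied volatility and the absorbed
normal model $\beta=0$.

\subsection{Main Results}
We write $A\sim B$ if $A/B\to1$, and use the notation
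\[
\tau:=\nu^2T,\quad \orth:=\sqrt{1-\rho^2},\quad b:=\frac{\beta}{2(1-\beta)},\quad
n:=(1-\beta)k,\quad u_0:=\frac{\nu f_0^{1-\beta}}{\alpha(1-\beta)}.
\]
Let $\overline\Phi$ be the standard normal tail, and let $-\az=-2.338\ldots$ be the first
zero of the Airy function $\Ai$. For $\rho\ge0$ put $d_0:=\ln(2u_0/(1+\rho))$. For
$-1<\rho<0$ put $p(u):=u^2+2\ar u$, $u_*:=1/\orth$ and
\begin{equation}\label{eq:h}
h:=\ln u_*+\frac12\ln\frac{1+p(u_0)}{1+p(u_*)}
-\orth\Bigl(\int_0^{u_0}+\int_0^{u_*}\Bigr)\frac{\sqrt{p(u)}}{1+p(u)}\,du .
\end{equation}

\begin{theorem}[Exact Right-Tail Asymptotics]\label{thm:main}
Let $\beta\in[0,1)$. As $k\to\infty$ the following hold, with constants $\gamma_j$ that do
not depend on $k$.

\textup{(a)} If $-1<\rho<0$ and $\beta>0$, then
\[
P(k)\sim n^{-9/8}\exp\Bigl(-\frac{n^2}{2\tau\orth^2}-\sum_{j=0}^{6}\gamma_{j/4}\,n^{j/4}\Bigr),
\]
where
\[
\gamma_{3/2}=\frac{2\ar\sqrt b}{\orth^2\sqrt\tau},\qquad
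\gamma_{5/4}=\frac{\sqrt{\ar/2}}{\orth\,(b\tau)^{1/4}},\qquad
\gamma_1=\frac{\ln u_0-h}{\tau\orth^2}+\frac12+\frac1{32b}+\frac{2b}{\orth^2}.
\]

\textup{(b)} If $-1<\rho<0$ and $\beta=0$, then
\[
P(k)\sim n^{-7/6}\exp\Bigl(-\frac{n^2}{2\tau\orth^2}-\sum_{j=0}^{4}\gamma_{j/3}\,n^{j/3}\Bigr),
\qquad
\gamma_{4/3}=\az\Bigl(\frac{\rho^2}{2\tau\orth^4}\Bigr)^{1/3},\quad
\gamma_1=\frac{\ln u_0-h}{\tau\orth^2}.
\]

\textup{(c)} If $\rho=0$, then
\[
P(k)\sim C_0\Bigl(\frac n\tau\Bigr)^{b+1}e^{-k}\,
\overline\Phi\Bigl(\frac{n+d_0+\tau/2}{\sqrt\tau}\Bigr),\qquad
C_0:=\frac{2^{1/2-b}\sqrt\pi}{\Gamma(b+3/2)}.
\]

\textup{(d)} If $0<\rho\le1$, then
\[
P(k)\sim C_\rho\,\overline\Phi\Bigl(\frac{n+d_0+\tau/2}{\sqrt\tau}\Bigr),\qquad
C_\rho:=\rho^{2b}\Bigl(\frac2{1+\rho}\Bigr)^{b+1/2}
\exp\Bigl(-\frac{b\rho\arccos\rho}{\orth}\Bigr),
\]
where $C_1:=e^{-b}$ is the limit of this expression.

\textup{(e)} If $\rho=-1$, then $P(k)=0$ for $n\ge\ln(1+1/u_0)$.
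\end{theorem}

The remaining coefficients in (a) and (b), including $\gamma_0$, are also determined. They
are obtained by expanding \eqref{eq:tauber} and \eqref{eq:Mexact}. The only input there that
is not in closed form comes from the finite recursion \eqref{eq:RS}.

Since $2\sqrt b\,(1-\beta)^{3/2}=\sqrt{2\beta}\,(1-\beta)$, part (a) contains the conjecture.

\begin{corollary}[Resolution of Conjecture~\ref{conj}]\label{cor:conj}
Conjecture~\ref{conj} is true, and its remainder is asymptotic to $\gamma_{5/4}n^{5/4}$.
\end{corollary}

An equivalent of the tail is precise enough to fix the smile up to $o(k^{-2})$.

\begin{corollary}[Density, Call Price and Implied Volatility]\label{cor:smile}
Let $\beta\in[0,1)$, $\rho\in(-1,1]$ and $v:=\sigma_\infty\sqrt T$. Then
$\mathcal C(k)\sim v^2f_0e^kP(k)/k$ and
\begin{equation}\label{eq:iv}
\frac{k^2}{2T\sigma_{\BS}(k)^2}=-\ln P(k)-\frac k2+\ln\frac{v}{k\sqrt{2\pi}}-\frac{v^2}8+o(1).
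\end{equation}
In particular,
\[
\frac{\sigma_{\BS}(k)}{\sigma_\infty}-1=
\begin{cases}
-2\ar\sqrt{b\tau}\;n^{-1/2}+O(n^{-3/4}),&\rho<0,\ \beta>0,\\[2pt]
-\az\,(\rho^2\orth^2\tau^2/2)^{1/3}\,n^{-2/3}+O(n^{-1}),&\rho<0,\ \beta=0,\\[2pt]
-(d_0+(b+1)\tau)\,n^{-1}+O(n^{-2}\ln n),&\rho=0,\\[2pt]
-(d_0-b\tau)\,n^{-1}+O(n^{-2}),&\rho>0.
\end{cases}
\]
If $\ar<1$, then $P$ is continuously differentiable and $-P'(k)\sim kP(k)/v^2$.
\end{corollary}

\subsection{Mechanism and Proof Strategy}
Let $X$ be the Lamperti coordinate of the forward, and let $U$ be the ratio of $X$ to the
volatility. We first compute the moment of $X$ of large real order $\lambda$, up to a factor
$1+o(1)$. This is a one-dimensional problem: weighting by the $\lambda$-th power of the
volatility turns $U$ into a diffusion on $(0,\infty)$ that is pulled towards the point
$\rho$ at rate about $\lambda$. The regimes of Theorem~\ref{thm:main} correspond to the
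position of this point (Table~\ref{tab}).

\emph{Inside the state space.} For $\rho>0$ the ratio relaxes to an explicit equilibrium, and
the boundary is rarely felt. For $\rho=0$ the same is true after a change of num\'eraire. In
both cases a contraction in $L^\lambda$ shows that relaxation is fast enough.

\emph{Outside the state space.} For $\rho<0$ the ratio is pressed against the boundary, and
the moment is a matrix element of a Schr\"odinger semigroup with a narrow well. The spectral
gap has order $\lambda^{5/4}$ if $\beta>0$ and $\lambda^{4/3}$ if $\beta=0$. Entering and
leaving the well costs only $O(\lambda)$. The ground state therefore dominates, although the
maturity is fixed.

\emph{From moments to the tail.} Given the path of $U$, the terminal value of $\ln X$ is
Gaussian. This smoothing turns weak convergence of the tilted laws into a local limit
theorem, so no complex values of $\lambda$ are needed.

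\begin{table}[t]\centering\small
\begin{tabular}{llll}
\toprule
Regime & Position of the weighted ratio & Main tool & Result\\ \midrule
$\rho<0$, $\beta>0$ & $\lambda^{-1/2}$, width $\lambda^{-5/8}$ & harmonic well & Proposition~\ref{prop:neg}\\
$\rho<0$, $\beta=0$ & $\lambda^{-2/3}$ & Airy well & Proposition~\ref{prop:neg}\\
$\rho=0$ & $\lambda^{-1/2}$ & num\'eraire and contraction & Proposition~\ref{prop:pos}\\
$0<\rho<1$ & $\rho$, width $\lambda^{-1/2}$ & contraction & Proposition~\ref{prop:pos}\\
$\rho=1$ & $1-b/\lambda$ & Brownian bridge & Proposition~\ref{prop:one}\\
\bottomrule
\end{tabular}
\caption{The regimes of Theorem~\ref{thm:main} and where they are treated.}\label{tab}
\end{table}

\subsection{Relation to Prior Work}
The closest work is \cite{CH}. Besides \eqref{eq:CH}, it contains the operator studied in
Section~\ref{sec:neg}, the location and width of its well, and a formal derivation of the
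first two terms of its principal eigenvalue \cite[Section~8.1]{CH}. It also anticipates an
Airy regime for $b=0$. Our proof follows that prediction and does not use \eqref{eq:CH}.

The reduction to the ratio process is known; see Islah \cite{Islah} and Pirjol and Zhu
\cite{PZ}. Barski, Polaczyk and Wi\'sniewolski \cite{BPW} derive from it the moment formula
and the Gaussian mixture representation that we recall in Section~\ref{sec:prelim}, and Gao
and Wang \cite{GW} use it for exact simulation. We know of no large-strike asymptotics
derived from these representations. For $\rho=0$ the wing limit is due to Benaim, Friz and
Lee \cite{BFL}. In that case there is also an exact integral formula for the call price
\cite{AKS}, from which part (c) could presumably be extracted. Sharp tails for $\beta=1$ are
studied in \cite{FZ}.

Several tools are classical. Inverting a moment asymptotic through normality of the tilted
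laws goes back to Feigin and Yashchin \cite{FY}; see also \cite{BKR}. We use the harmonic
approximation, as in Simon \cite{Simon}, and Olver's error bound for the Liouville--Green
approximation \cite{Olver}. The Airy term in (b) has a counterpart in short-time heat-kernel
asymptotics along a concave boundary \cite{Hsu}. Formula \eqref{eq:iv} is a transfer of the
kind developed by Gao and Lee \cite{GL}.

\subsection{Scope and Organization}
All model parameters are fixed, and no uniformity in them is claimed. We do not write out
the coefficients $\gamma_j$ with $j<1$ in closed form, and we do not treat the density at
$\rho=1$. Section~\ref{sec:prelim} reduces the tail to moments.
Sections~\ref{sec:neg} and~\ref{sec:pos} treat negative and nonnegative correlation, and
Section~\ref{sec:proof} deduces the main results. The letters $c$ and $C$ denote positive
constants that do not depend on $\lambda$ or $k$.

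\section{Preliminaries}\label{sec:prelim}

We express the moments through a one-dimensional diffusion, and then show that their
asymptotics determine the tail.

\subsection{The Ratio Process}
Set $y_t:=a_{t/\nu^2}/\alpha$ and $X_t:=\nu F_{t/\nu^2}^{1-\beta}/(\alpha(1-\beta))$, and
rescale the Brownian motions accordingly. The maturity becomes $\tau$. Before the absorption
time $\zeta$, It\^o's formula gives
\begin{equation}\label{eq:X}
dX=y\,dW-\frac{by^2}{X}\,dt,\qquad dy=y\,dZ,\qquad X_0=u_0,\quad y_0=1 .
\end{equation}
Put $Y:=\ln X_\tau\in[-\infty,\infty)$, $U:=X/y$ and $G(u):=1-2\rho u+u^2$. Then
\[
P(k)=\Prob(Y\ge x),\quad x:=n+\ln u_0,\qquad\text{and we set}\quad
M(\lambda):=\E X_\tau^\lambda\quad(\lambda>0).
\]
Before $\zeta$ we have $X_t\le u_0+\int_0^ty\,dW$. The suprema of $y$ and $1/y$ on $[0,\tau]$
have all moments. By the Burkholder--Davis--Gundy inequality, so do the suprema of $X$ and
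$U$.

\begin{lemma}[One-Dimensional Reduction; see \cite{BPW}]\label{lem:red}
For $\lambda>0$,
\begin{equation}\label{eq:red}
M(\lambda)=e^{\tau\lambda(\lambda-1)/2}\,\E^\lambda[U_\tau^\lambda;\ \zeta>\tau],
\end{equation}
where under $\Prob^\lambda$, with Brownian motions $W,Z$ of correlation $\rho$,
\begin{equation}\label{eq:U}
dU=-\Bigl((\lambda-1)(U-\rho)+\frac bU\Bigr)dt+dW-U\,dZ .
\end{equation}
\end{lemma}
\begin{proof}
By It\^o's formula, \eqref{eq:U} holds under $\Prob$ with $\lambda=0$. Write
$X^\lambda=y^\lambda U^\lambda$ and
$y_\tau^\lambda=e^{\tau\lambda(\lambda-1)/2}e^{\lambda Z_\tau-\lambda^2\tau/2}$. The last
factor is a Girsanov density that adds the drift $\lambda$ to $Z$ and $\rho\lambda$ to $W$.
\end{proof}

The generator of \eqref{eq:U} is
$\mathcal A=\frac12G\partial_u^2-((\lambda-1)(u-\rho)+b/u)\partial_u$. Let $\ar<1$, let
$w>0$ be smooth on $(0,\infty)$, and let $\E^{\lambda,w}$ refer to the diffusion with the
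additional drift $Gw'/w$, killed on leaving $(0,\infty)$. Girsanov's theorem up to the exit
time of $[1/j,j]$, followed by monotone convergence, gives
\begin{equation}\label{eq:doob}
\E^\lambda[U_\tau^\lambda;\ \zeta>\tau]
=w(u_0)\,\E^{\lambda,w}\Bigl[\frac{U_\tau^\lambda}{w(U_\tau)}
\exp\Bigl(\int_0^\tau\frac{\mathcal Aw}{w}(U_t)\,dt\Bigr);\ \zeta>\tau\Bigr].
\end{equation}

\subsection{Transfer from Moments to the Tail}
The next lemma uses the moments only for real $\lambda$.

\begin{lemma}[Moment-to-Tail Transfer]\label{lem:tauber}
Let $\ar<1$. Suppose that $M(\lambda)\sim\lambda^{-\varpi}e^{\Lambda(\lambda)}$ as
$\lambda\to\infty$, where $\varpi\in\mathbb R$, $\Lambda$ is $C^2$ and
$\Lambda''\to\Sigma\in(0,\infty)$. For large $x$ let $\lambda_x$ be the large root of
$\Lambda'(\lambda)=x$, and put $\Lambda^*(x):=x\lambda_x-\Lambda(\lambda_x)$. Then $Y$ has a
continuous density $D$ on $\mathbb R$, and as $x\to\infty$
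\begin{equation}\label{eq:tauber}
\Prob(Y\ge x)\sim\frac{(x/\Sigma)^{-1-\varpi}}{\sqrt{2\pi\Sigma}}\,e^{-\Lambda^*(x)},
\qquad D(x)\sim\frac x\Sigma\,\Prob(Y\ge x).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Gaussian mixture.} Write $W=\rho Z+\orth Z^\perp$, put $U=0$ after $\zeta$, and define
\[
dB:=\frac{(\rho-U)\,dZ+\orth\,dZ^\perp}{\sqrt{G(U)}},\qquad
dB^\perp:=\frac{\orth\,dZ-(\rho-U)\,dZ^\perp}{\sqrt{G(U)}} .
\]
By L\'evy's theorem these are independent Brownian motions. Before $\zeta$, the ratio solves
an equation with locally Lipschitz coefficients and noise $\sqrt{G(U)}\,dB$. Hence $U$ and
$\zeta$ are $\sigma(B)$-measurable. On $\{\zeta>\tau\}$ we have
$Y=\ln U_\tau+Z_\tau-\tau/2$, and $dZ=((\rho-U)\,dB+\orth\,dB^\perp)/\sqrt{G(U)}$. Given $B$,
the variable $Y$ is therefore Gaussian on this event, with variance
\[
A:=\int_0^\tau\frac{\orth^2}{G(U_t)}\,dt .
\]
Let $\mathbb Q_\lambda$ have density $X_\tau^\lambda/M(\lambda)$ with respect to $\Prob$.
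Tilting a Gaussian law preserves its variance. So under $\mathbb Q_\lambda$ the variable $Y$
has a density that is bounded by $\E_{\mathbb Q_\lambda}A^{-1/2}$ and has Lipschitz constant
at most $\E_{\mathbb Q_\lambda}A^{-1}$.

\emph{The variance is rarely small.} Let $R:=\frac12\ln(X^2+y^2)\ge\ln X$. By \eqref{eq:X},
$R$ has martingale part $\int(U\,dW+dZ)/(1+U^2)$. Its drift and the rate of its quadratic
variation are at most $C/(1+U^2)\le2C/G(U)$. On $\{\zeta>\tau\}$ both accumulate to at most
$CA$. The exponential supermartingale gives, for $\varepsilon\in(0,1)$ and $\lambda\ge1$,
\[
\E[X_\tau^{2\lambda};\ A\le\varepsilon]\le e^{C\lambda+C\varepsilon\lambda^2}.
\]
Also $\E A^{-2}<\infty$, because $A^{-1}\le C\sup_{t\le\tau}G(U_t)$. By Cauchy--Schwarz,
\[
\E_{\mathbb Q_\lambda}A^{-1}\le\varepsilon^{-1}+Ce^{C\lambda+C\varepsilon\lambda^2}/M(\lambda).
\]
Since $\ln M(\lambda)\sim\Sigma\lambda^2/2$, the right side stays bounded as
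$\lambda\to\infty$ if $\varepsilon$ is small.

\emph{Local limit.} Take $\lambda=\lambda_x\sim x/\Sigma$. For every real $s$,
\[
\E_{\mathbb Q_\lambda}e^{s(Y-x)}=e^{-sx}\frac{M(\lambda+s)}{M(\lambda)}\longrightarrow e^{\Sigma s^2/2}.
\]
Convergence of moment generating functions implies that the law of $Y-x$ tends weakly to
$N(0,\Sigma)$. Its densities $D_x(t)=e^{\lambda(x+t)}D(x+t)/M(\lambda)$ are uniformly bounded
and uniformly Lipschitz, so they converge locally uniformly. Thus
$D_x(0)\to(2\pi\Sigma)^{-1/2}$, and $\lambda\int_0^\infty e^{-\lambda t}D_x(t)\,dt$ has the
same limit. These are the two assertions.
\end{proof}

\section{Moments for Negative Correlation}\label{sec:neg}

In this section $-1<\rho<0$, so that $G=1+p$. All limits are as $\lambda\to\infty$.

\begin{proposition}[Moments, $\rho<0$]\label{prop:neg}
We have $M(\lambda)\sim\lambda^{-\varpi}e^{\Lambda(\lambda)}$, where $\varpi$ and $\Lambda$ are
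as follows. If $b>0$, then $\varpi=\frac18$ and $\Lambda$ is a polynomial in $\lambda^{1/4}$
with
\[
\Lambda=\frac{\tau\orth^2}2\lambda^2-2\tau\ar\orth\sqrt b\,\lambda^{3/2}
-\frac{\tau\sqrt{2\ar}\,\orth^{3/2}}{2b^{1/4}}\lambda^{5/4}
+\Bigl(h-\frac{\tau e_1}2\Bigr)\lambda+O(\lambda^{3/4}),
\]
where $e_1:=\orth^2(1+b+\frac1{16b})+b(3-8\rho^2)$. If $b=0$, then $\varpi=\frac16$ and
$\Lambda$ is a polynomial in $\lambda^{1/3}$ with
\[
\Lambda=\frac{\tau\orth^2}2\lambda^2-\frac{\tau\az}2(2\ar\orth^2)^{2/3}\lambda^{4/3}
+h\lambda+O(\lambda^{2/3}).
\]
\end{proposition}

We write $M(\lambda)$ through a Schr\"odinger operator and find the bottom of its spectrum
(Lemma~\ref{lem:spec}). We then follow the ground state out of the well
(Lemma~\ref{lem:wkb}) and integrate it against the terminal function
(Lemma~\ref{lem:overlap}). The rest of the spectrum is removed in
Section~\ref{sec:assembly}.

\subsection{Schr\"odinger Form}
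Use the coordinate $r>0$ defined by $u=\sinh r+\ar(\cosh r-1)$. Then
$du/dr=\sqrt G=\cosh r+\ar\sinh r$. We regard functions of $u$ also as functions of $r$. Put
\[
g(u):=\exp\Bigl(-b\int_1^u\frac{dv}{vG(v)}\Bigr),\qquad
\omega:=G^{1/4-\lambda/2}g,\qquad \psi:=\omega u^\lambda .
\]
In this coordinate $\mathcal A=\frac12\partial_r^2+(\omega_r/\omega)\partial_r$, where
$\omega_r/\omega=-((\lambda-\frac12)(u+\ar)+b/u)/\sqrt G$. Differentiating once more and using
$(u+\ar)^2=G-\orth^2$ gives $\omega_{rr}/\omega=\lambda(\lambda-1)+V$, with
\begin{equation}\label{eq:V}
V=\frac14+\frac1G\Bigl[-\bigl(\lambda^2-\tfrac14\bigr)\orth^2+(2\lambda+1)b
+\frac{2\ar b(\lambda+1)}u+\frac{b(b+1)}{u^2}\Bigr].
\end{equation}
Apply \eqref{eq:doob} with $w=1/\omega$. Then $r$ becomes a Brownian motion killed at zero,
and $\mathcal Aw/w=-\omega_{rr}/(2\omega)$. By \eqref{eq:red} and the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
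M(\lambda)=\frac{(e^{-\tau H/2}\psi)(r_0)}{\omega(r_0)},\qquad H:=-\partial_r^2+V .
\end{equation}
Here $r_0$ corresponds to $u_0$, and $H$ is the Dirichlet (Friedrichs) realization on
$L^2(0,\infty)$. The semigroup acts on $\psi\ge0$ through its kernel. Since $V\ge-\lambda^2$,
the kernel of $e^{-tH/2}$ is at most $e^{t\lambda^2/2}$ times the Gaussian kernel. For
$\lambda>b$ we also have
\begin{equation}\label{eq:psi}
0\le\psi\le e^{r/2}\min(1,u)^{\lambda-b}.
\end{equation}

\subsection{The Bottom of the Spectrum}
Set
\[
\kappa:=2\ar\orth^2\lambda^2,\qquad r_c:=\frac{\sqrt b}{\orth\sqrt\lambda},\qquad
V_c:=-\orth^2\lambda^2+2\kappa r_c .
\]
Collecting powers of $\lambda$ in \eqref{eq:V} gives
\begin{equation}\label{eq:well}
V-V_c=\kappa\frac{(r-r_c)^2}r+\lambda^2r^2m_1(r)+\lambda m_2(r)+r^{-2}m_3(r).
\end{equation}
The functions $m_i$ do not depend on $\lambda$ and are analytic near $0$. Moreover $m_3\ge0$
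for $r>0$, and
\[
m_1(0)=\orth^2(1-3\rho^2),\qquad m_2(0)=b(2-5\rho^2),\qquad m_3(0)=b(b+1).
\]
If $b=0$, then $m_2=0$ and $m_3=O(r^2)$. Fix a small $\eta>0$. Using
$r^2\le2(r-r_c)^2+2r_c^2$ in \eqref{eq:well} for $r\le\eta$, and \eqref{eq:V} for $r\ge\eta$,
we get for large $\lambda$
\begin{equation}\label{eq:confine}
V-V_c\ge c\lambda^2\frac{(r-r_c)^2}r-C\lambda\quad(r\le\eta),\qquad
V-V_c\ge c\lambda^2\quad(r\ge\eta).
\end{equation}

The width $\ell$ of the well and the expansion parameter $\delta$ are
\[
\begin{aligned}
&\ell:=(r_c/\kappa)^{1/4}\asymp\lambda^{-5/8},\quad\delta:=\ell/r_c\asymp\lambda^{-1/8}&&\text{if }b>0,\\
&\ell:=\delta:=\kappa^{-1/3}\asymp\lambda^{-2/3}&&\text{if }b=0.
\end{aligned}
\]
In the variable $\xi=(r-r_c)/\ell$, the operator $\ell^2(H-V_c)$ becomes
$\cH_\delta=-\partial_\xi^2+\cW(\delta,\xi)$ on $(-r_c/\ell,\infty)$. If $b>0$, then $r_c$ is a
constant multiple of $\delta^4$, and with $s=1+\delta\xi$,
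\begin{equation}\label{eq:W}
\cW=\frac{\xi^2}s+\delta^2\Bigl[\frac{b^2s^2}{\orth^4}m_1(r_cs)+\frac b{\orth^2}m_2(r_cs)
+\frac{m_3(r_cs)}{s^2}\Bigr].
\end{equation}
If $b=0$, then
$\cW=\xi+\delta\xi^2m_1(\delta\xi)/(2\ar\orth^2)+\xi^{-2}m_3(\delta\xi)$. In both cases
$\cW$ has a Taylor series $\sum_j\delta^j\cW_j(\xi)$ with polynomial coefficients. The limit
operator $\cH_0$ and its normalized ground state are
\[
\begin{aligned}
b>0:&\quad\cH_0=-\partial_\xi^2+\xi^2\ \text{on }\mathbb R,&\mu_0&=1,&\chi_0&=\pi^{-1/4}e^{-\xi^2/2};\\
b=0:&\quad\cH_0=-\partial_\xi^2+\xi\ \text{on }(0,\infty),&\mu_0&=\az,&\chi_0&=\Ai(\xi-\az)/\Ai'(-\az).
\end{aligned}
\]
Define $\mu_j$, and $\chi_j\perp\chi_0$ in the domain of $\cH_0$, by the
Rayleigh--Schr\"odinger recursion
\begin{equation}\label{eq:RS}
\mu_j=\sum_{i=1}^j\langle\cW_i\chi_{j-i},\chi_0\rangle,\qquad
(\cH_0-\mu_0)\chi_j=\sum_{i=1}^j(\mu_i-\cW_i)\chi_{j-i}\qquad(j\ge1).
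\end{equation}
Each step is a finite computation. For $b>0$, expansion in Hermite polynomials shows that
$\chi_j$ is a polynomial times $\chi_0$. For $b=0$ and polynomials $R_1,R_2$,
\[
(\cH_0-\mu_0)(R_1\chi_0+R_2\chi_0')
=-(R_1''+R_2+2(\xi-\az)R_2')\chi_0-(2R_1'+R_2'')\chi_0' .
\]
Eliminating $R_1'$ leaves a triangular system for $R_2$ with nonzero diagonal. So
\eqref{eq:RS} has a solution $\chi_j$ of this form. It vanishes at $0$ by Green's identity,
because the right side of \eqref{eq:RS} is orthogonal to $\chi_0$.

For $b>0$, the symmetry $\cW(-\delta,-\xi)=\cW(\delta,\xi)$ gives $\mu_j=0$ for odd $j$. Also
$\cW_1=-\xi^3$, $\chi_1=(\xi^3/6+\xi/2)\chi_0$, and $\cW_2$ is $\xi^4$ plus the value of the
bracket in \eqref{eq:W} at $\delta=0$. Hence
\begin{equation}\label{eq:mu2}
\mu_2=\frac34-\frac{11}{16}+\frac{b^2(3-8\rho^2)}{\orth^2}+b(b+1),\qquad
\ell^{-2}\delta^2\mu_2=e_1\lambda .
\end{equation}

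\begin{lemma}[Principal Eigenvalue and Gap]\label{lem:spec}
For large $\lambda$, the bottom of the spectrum of $H$ is a simple eigenvalue $-2\Theta$, and
the rest of the spectrum lies above $-2\Theta+c\ell^{-2}$. With $j_*=10$ if $b>0$ and $j_*=2$
if $b=0$,
\begin{equation}\label{eq:Theta}
-2\Theta=V_c+\ell^{-2}\sum_{j=0}^{j_*}\mu_j\delta^j+o(1).
\end{equation}
The positive normalized eigenfunction $\phi$ satisfies
$\ell^{1/2}\phi(r_c+\ell\xi)\to\chi_0(\xi)$ locally uniformly.
\end{lemma}
\begin{proof}
We have $\cW\to\cW_0$ locally uniformly. By \eqref{eq:confine},
$\cW\ge\min(c|\xi|-C,\ c\ell^2\lambda^2)$, and $\ell^2\lambda^2\to\infty$. Extend functions by
zero to $\mathbb R$. As $\delta\to0$, any sequence of normalized functions with bounded
$\cH_\delta$-energy is then bounded in $H^1$ and tight, hence precompact in $L^2$. By Fatou's
lemma, the $\cH_0$-energy of a limit is at most the lower limit of the energies. Compactly
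supported test functions give the reverse inequality for min--max values. Thus the first two
min--max values of $\cH_\delta$ converge to the first two eigenvalues of $\cH_0$, which are
distinct. This gives the simple eigenvalue and the gap. The ground states converge to
$\chi_0$ in $L^2$ and are bounded in $H^1$, so they converge locally uniformly.

Multiply $\sum_{j\le j_*}\delta^j\chi_j$ by a smooth cutoff at the scale
$|\xi|\asymp\delta^{-1/2}$. On its support, the Taylor remainder of $\cW$ is at most
$C\delta^{j_*+1}(1+|\xi|)^{j_*+3}$. The $\chi_j$ and their derivatives decay faster than
every power. By \eqref{eq:RS}, the operator $\cH_\delta-\sum_{j\le j_*}\mu_j\delta^j$ maps this
function, of norm $1+o(1)$, to one of norm $O(\delta^{j_*+1})$. So the spectrum of
$\cH_\delta$ has a point within $O(\delta^{j_*+1})$ of $\sum_{j\le j_*}\mu_j\delta^j$. By the
gap, it is the lowest eigenvalue. Finally $\ell^{-2}\asymp\delta^{-j_*}$.
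\end{proof}

\subsection{The Ground State Outside the Well}
Put
\[
z:=\sqrt{2\Theta+\tfrac14}\sim\orth\lambda,\qquad
\cE:=(\lambda^2-\tfrac14)\orth^2-(2\lambda+1)b-z^2 .
\]
By \eqref{eq:V}, the eigenvalue equation is $\phi_{rr}=Q\phi$, where
\begin{equation}\label{eq:q}
Q=V+2\Theta=\frac qG,\qquad q:=z^2p+\frac{2\ar b(\lambda+1)}u+\frac{b(b+1)}{u^2}-\cE .
\end{equation}
Define
\[
I_1(u):=\int_0^u\frac{\sqrt p}G\,dv,\qquad I_2(u):=\int_0^u\frac{dv}{\sqrt p\,G},\qquad
I_3(u):=\int_0^u\frac{\ar\,dv}{(v+2\ar)\sqrt p\,G},
\]
\[
S:=zI_1-\frac\cE{2z}I_2+\frac b\orth I_3,\qquad
N:=\begin{cases}
\dfrac{2\exp(-1-\frac43\delta^{-2})}{\pi^{1/4}\ell\sqrt\delta},&b>0,\\[10pt]
\dfrac1{2\sqrt\pi\,\Ai'(-\az)\,\ell},&b=0.
\end{cases}
\]

\begin{lemma}[Connection Formula]\label{lem:wkb}
Uniformly for $u$ in compact subsets of $(0,\infty)$,
\[
\phi\sim Nz^{-1/2}(G/p)^{1/4}e^{-S(u)} .
\]
Moreover $\phi(r)\le Ce^{-c\lambda(r-1)}$ for $r\ge1$.
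\end{lemma}
\begin{proof}
Fix a large $L$, put $r_L:=r_c+L\ell$, and let $u_L$ be the corresponding value of $u$. In
this proof $o(1)$ refers to $\lambda\to\infty$ with $L$ fixed. Implied constants do not depend
on $L$, once $\lambda$ is large in terms of $L$.

\emph{Liouville--Green approximation.} We use \cite[Ch.~6, Theorem~2.1]{Olver}: if $Q>0$ is
$C^2$ on $[r_L,\infty)$ and $\mathcal V:=\int_{r_L}^\infty Q^{-1/4}|(Q^{-1/4})''|\,dr$ is
finite, then $\phi''=Q\phi$ has a solution
\[
Q^{-1/4}\exp\Bigl(-\int_{r_L}^r\sqrt Q\Bigr)(1+\epsilon(r)),\qquad
|\epsilon|\le e^{\mathcal V/2}-1 .
\]
In our case $Q\to z^2>0$ at infinity, so every $L^2$ solution is a multiple of this one.

Write $t=r-r_c$. On $[r_L,\eta]$, formulas \eqref{eq:well} and \eqref{eq:confine}, together
with $V_c+2\Theta=O(\ell^{-2})$, give
\[
Q\ge c\lambda^2t^2/r,\qquad|Q'|\le C\lambda^2t/r,\qquad|Q''|\le C\lambda^2/r .
\]
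For the derivatives we used $r^2\le Ct$ and, if $b>0$, $r\ge r_c$. On $[\eta,\infty)$ we have
$Q\asymp\lambda^2$ and $|Q'|+|Q''|\le C\lambda^2e^{-2r}$. Therefore
\[
\mathcal V\le C\int_{r_L}^\infty\Bigl(\frac{|Q''|}{Q^{3/2}}+\frac{Q'^2}{Q^{5/2}}\Bigr)dr
\le\frac C\lambda\int_{L\ell}^\infty\frac{\sqrt{r_c}+\sqrt t}{t^3}\,dt+\frac C\lambda
\le CL^{-3/2}.
\]
Lemma~\ref{lem:spec} gives $\phi$ and $Q$ at $r_L$. With
$\mathcal J:=\int_{r_L}^r\sqrt Q\,dr=\int_{u_L}^u\sqrt q\,dv/G$, we obtain
\begin{equation}\label{eq:match}
\phi\,Q^{1/4}=\ell^{-1}\chi_0(L)\,(\cW_0(L)-\mu_0)^{1/4}
\exp\bigl(-\mathcal J+O(L^{-3/2})+o(1)\bigr).
\end{equation}
On compact sets $Q\sim z^2p/G$. It thus suffices to show that the right side is
$N\exp(-S(u)+O(L^{-1/2})+o(1))$, and then to let $L\to\infty$. The bound for $r\ge1$ follows
from the same Liouville--Green formula, since $Q\asymp\lambda^2$ there and $\phi(1)\to0$.

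\emph{The case $b=0$.} Here $q=z^2p-\cE$ and $\cE\sim\az\ell^{-2}$. On the range of
integration $\cE/(z^2p)\le C/L$, so
\[
\sqrt q=z\sqrt p-\frac\cE{2z\sqrt p}+O(\cE^2z^{-3}p^{-3/2}).
\]
The error integrates to $O(\ell^{-4}\lambda^{-3}(L\ell)^{-1/2})=O(L^{-1/2})$. Hence
$\mathcal J=S(u)-S(u_L)+O(L^{-1/2})$, where $S(u_L)=\frac23L^{3/2}-\az L^{1/2}+o(1)$. The
asymptotic expansion of $\Ai$ gives
\[
(L-\az)^{1/4}\Ai(L-\az)=\frac1{2\sqrt\pi}\exp\bigl(-\tfrac23L^{3/2}+\az L^{1/2}+O(L^{-1/2})\bigr).
\]
Inserting both formulas in \eqref{eq:match} proves the claim.

\emph{The case $b>0$.} Put $p_c:=2\ar\sqrt{b(\lambda+1)}/z$ and $\cE':=\cE-2z^2p_c$. Since
$2\ar/p=1/u-1/(u+2\ar)$, we can write $q=q_0+\mathcal R$, where
\[
q_0:=\frac{z^2(p-p_c)^2}p,\qquad
\mathcal R:=-\cE'+\frac{2\ar b(\lambda+1)}{u+2\ar}+\frac{b(b+1)}{u^2}.
\]
Lemma~\ref{lem:spec} gives $z=\orth\lambda+O(\lambda^{1/2})$ and $\cE'=\ell^{-2}+O(\lambda)$.
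Thus $p_c=2\ar r_c(1+O(\lambda^{-1/2}))$ and
\begin{equation}\label{eq:scales}
\frac{zp_c^{3/2}}{2\ar}=\delta^{-2}\bigl(1+O(\lambda^{-1/2})\bigr),\qquad
\frac{\cE'\sqrt{p_c}}{4\ar z}=\frac12+O(\lambda^{-1/4}).
\end{equation}
Use the variable $s=p/p_c$. It runs from $s_L=1+(L+o(1))\delta$ to at most $C/p_c$, and
\[
\frac{dv}G=\frac{p_c}{2\ar}\bigl(1+O(p_cs)\bigr)ds,\qquad
q_0\asymp\frac{(s-1)^2}{\ell^2\delta^2s},\qquad
\frac1{\sqrt{q_0}}=\frac1{z\sqrt p}\Bigl(1+\frac1{s-1}\Bigr).
\]
On this range $|\mathcal R|\le C\ell^{-2}\le CL^{-2}q_0$. So
$\sqrt q=\sqrt{q_0}+\mathcal R/(2\sqrt{q_0})+O(\ell^{-4}q_0^{-3/2})$. The error integrates to at
most
\[
C\ell^{-1}\delta^3r_c\int_{s_L}^\infty\frac{s^{3/2}}{(s-1)^3}\,ds=O(L^{-2}).
\]
By \eqref{eq:scales}, the term $\sqrt{q_0}$ contributes
\[
zI_1(u)-zp_cI_2(u)-\delta^{-2}\bigl(\tfrac23s_L^{3/2}-2s_L^{1/2}\bigr)+o(1)
=zI_1(u)-zp_cI_2(u)+\frac4{3\delta^2}-\frac{L^2}2+o(1).
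\]
The term $-\cE'$ of $\mathcal R$ contributes
\[
-\frac{\cE'}{2z}I_2(u)+\sqrt{s_L}-\frac12\int_{s_L}^\infty\frac{ds}{\sqrt s\,(s-1)}+o(1)
=-\frac{\cE'}{2z}I_2(u)+1-\frac12\ln\frac4{L\delta}+o(1).
\]
The second term of $\mathcal R$ contributes $(b/\orth)I_3(u)+o(1)$, because its part with the
factor $1/(s-1)$ is $O(\sqrt{p_c}\ln\lambda)$. The third contributes
$O(z^{-1}p_c^{-3/2}\ln\lambda)=o(1)$. Since $zp_c+\cE'/(2z)=\cE/(2z)$, the sum is
\[
\mathcal J=S(u)+\frac4{3\delta^2}-\frac{L^2}2+1-\frac12\ln\frac4{L\delta}+O(L^{-2})+o(1).
\]
In \eqref{eq:match}, the factor $\chi_0(L)(L^2-1)^{1/4}$ equals
$\pi^{-1/4}e^{-L^2/2}\sqrt L\,(1+O(L^{-2}))$. The leading dependence on $L$ cancels, and the
constant that remains is $N$.
\end{proof}

\subsection{The Terminal Overlap}
Put $\varsigma:=\orth\lambda-z=2\ar\sqrt{b\lambda}+o(\sqrt\lambda)$ and
\[
J:=I_1+I_2=\operatorname{arcosh}(1+u/\ar),\qquad I_4:=(1-2\rho^2)I_2+I_3 .
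\]
From $\cE=\varsigma(2z+\varsigma)-2b\lambda+O(1)$ we get
$\cE/(2z)=\varsigma-b(1-2\rho^2)/\orth+o(1)$. Hence, locally uniformly,
\begin{equation}\label{eq:S}
S=\orth\lambda I_1-\varsigma J+\frac b\orth I_4+o(1).
\end{equation}
Let $\Upsilon(u):=\ln u-\frac12\ln G(u)-\orth I_1(u)$. We write
$\psi_1:=\psi\mathbf 1_{\{r\le2\tau\lambda\}}$, which belongs to $L^2$.

\begin{lemma}[Overlap]\label{lem:overlap}
We have
\[
\langle\phi,\psi_1\rangle\sim\frac{N\sqrt{2\pi}\,g(u_*)}{\orth\sqrt{z\lambda}}
\exp\Bigl(\lambda\Upsilon(u_*)+\varsigma J(u_*)-\frac b\orth I_4(u_*)
+\frac{2\rho^2b}{\orth(\ar+\orth)}\Bigr).
\]
\end{lemma}
\begin{proof}
The right side is $e^{O(\lambda)}$. By \eqref{eq:psi} and Cauchy--Schwarz, the region
$u\le\varepsilon$ contributes at most $C\varepsilon^{\lambda-b}$. By \eqref{eq:psi} and
Lemma~\ref{lem:wkb}, the region $r\ge1/\varepsilon$ contributes at most
$Ce^{-c\lambda/\varepsilon}$. Both are negligible for a small fixed $\varepsilon$. On the
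remaining compact set, Lemma~\ref{lem:wkb} and \eqref{eq:S} give
\[
\phi\,\psi\,dr\sim Nz^{-1/2}p^{-1/4}g\,
\exp\Bigl(\lambda\Upsilon+\varsigma J-\frac b\orth I_4\Bigr)du .
\]
The identity $(1+\ar u)^2-\orth^2u^2p=(1-\orth^2u^2)G$ yields
\[
\Upsilon'=\frac{1+\ar u-\orth u\sqrt p}{uG}=\frac{1-\orth^2u^2}{u(1+\ar u+\orth u\sqrt p)} .
\]
So $\Upsilon$ has a unique maximum, at $u_*=1/\orth$. At that point
$\sqrt p=(\ar+\orth)/\orth$, $\Upsilon''=-\orth^2/\sqrt p$ and $J'=1/\sqrt p$. Substitute
$u=u_*+t/\sqrt\lambda$. The quantity $\lambda\Upsilon+\varsigma J$, less its value at $u_*$,
tends to $\frac12\Upsilon''(u_*)t^2+2\ar\sqrt b\,J'(u_*)t$ and is at most $-ct^2+C|t|$.
Dominated convergence and a Gaussian integral finish the proof.
\end{proof}

\subsection{Assembly}\label{sec:assembly}
It remains to show that the ground state carries the whole of \eqref{eq:FK}.

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
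Split
$\psi=\langle\phi,\psi_1\rangle\phi+\psi_2+(\psi-\psi_1)$, with $\psi_2\perp\phi$. The first
piece contributes $e^{\tau\Theta}\phi(r_0)\langle\phi,\psi_1\rangle$ to
$(e^{-\tau H/2}\psi)(r_0)$. By Lemmas~\ref{lem:wkb} and~\ref{lem:overlap} this is
$e^{\tau\Theta+O(\lambda)}$, and $\Theta\sim\orth^2\lambda^2/2$.

By the kernel bound and \eqref{eq:psi}, the last piece contributes at most
\[
e^{\tau\lambda^2/2}\int_{2\tau\lambda}^\infty e^{r/2}\,
\frac{e^{-(r-r_0)^2/(2\tau)}}{\sqrt{2\pi\tau}}\,dr=o(1).
\]
The kernel bound also shows that $e^{-H/(2\lambda^2)}$ maps $L^2$ to bounded functions with
norm at most $C\sqrt\lambda$. Since $\|\psi_2\|\le\|\psi_1\|\le e^{\tau\lambda}$, the gap in
Lemma~\ref{lem:spec} gives
\[
|(e^{-\tau H/2}\psi_2)(r_0)|\le C\sqrt\lambda\,\bigl\|e^{-(\tau-\lambda^{-2})H/2}\psi_2\bigr\|
\le C\sqrt\lambda\,e^{\tau\Theta-c\ell^{-2}+\tau\lambda}.
\]
This is negligible, because $\ell^{-2}/\lambda\to\infty$. Therefore
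$M(\lambda)\sim e^{\tau\Theta}\phi(r_0)\langle\phi,\psi_1\rangle/\omega(r_0)$, that is,
\begin{equation}\label{eq:Mexact}
M(\lambda)\sim\frac{\sqrt{2\pi}\,N^2}{\orth^2p(u_0)^{1/4}\lambda^{3/2}}
\exp\Bigl(\tau\Theta+h\lambda+\varsigma\bigl(J(u_0)+J(u_*)\bigr)+bh_0\Bigr),
\end{equation}
with $h$ as in \eqref{eq:h} and
\[
h_0:=\frac{2\rho^2}{\orth(\ar+\orth)}-\int_{u_0}^{u_*}\frac{du}{uG}
-\frac{I_4(u_0)+I_4(u_*)}\orth .
\]

Let $b>0$. By \eqref{eq:Theta} and the vanishing of the odd $\mu_j$, both $\Theta$ and
$\varsigma=\orth\lambda-\sqrt{2\Theta+1/4}$ are polynomials in $\lambda^{1/4}$ up to $o(1)$.
Also $N^2=C\lambda^{11/8}\exp(-\frac83\delta^{-2})$, and $\delta^{-2}$ is a multiple of
$\lambda^{1/4}$. So $\varpi=\frac32-\frac{11}8=\frac18$. The displayed terms of $\Lambda$ come
from \eqref{eq:Theta}, \eqref{eq:mu2} and
$\ell^{-2}=\sqrt{2\ar}\,\orth^{3/2}b^{-1/4}\lambda^{5/4}$.

Let $b=0$. Up to $o(1)$, $\Theta$ is a polynomial in $\lambda^{2/3}$ and $\varsigma$ is a
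multiple of $\lambda^{1/3}$. Since $N^2=C\lambda^{4/3}$, we get
$\varpi=\frac32-\frac43=\frac16$. The displayed terms come from \eqref{eq:Theta}.
\end{proof}

\section{Nonnegative Correlation}\label{sec:pos}

For $0\le\rho<1$ the spectral gap is only of order $\lambda$, and the argument of
Section~\ref{sec:assembly} does not apply. We use a coupling instead.

\begin{proposition}[Moments, $0\le\rho<1$]\label{prop:pos}
If $0<\rho<1$, then
\[
M(\lambda)\sim C_\rho\Bigl(\frac{1+\rho}2\Bigr)^\lambda e^{\tau\lambda(\lambda-1)/2}.
\]
If $\rho=0$, then with $\theta:=2b+1=1/(1-\beta)$ and $\lambda':=\lambda-\theta$,
\[
M(\lambda)\sim C_0\,u_0^\theta\,\lambda^{b+1}\,2^{-\lambda'}e^{\tau\lambda'(\lambda'-1)/2}.
\]
\end{proposition}

\subsection{Contraction}
The noise in \eqref{eq:U} is affine in $U$, so the difference of two solutions is explicit.

\begin{lemma}[Contraction in $L^\lambda$]\label{lem:contract}
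Let $\mathcal I$ be $\mathbb R$ or $(0,\infty)$. Let $\mathsf v:\mathcal I\to\mathbb R$ be
locally Lipschitz, with difference quotients bounded above. Suppose that for large $\lambda$
the solutions of
\[
d\tilde U=\bigl(-(\lambda-1)(\tilde U-\rho)+\mathsf v(\tilde U)\bigr)dt+dW-\tilde U\,dZ
\]
stay in $\mathcal I$ and have an invariant probability $\pi_\lambda$. Put
$\Pi:=\int(u^+)^\lambda\,d\pi_\lambda$, and suppose that $\Pi\ge c^\lambda$ and
$\int|u|^\lambda\,d\pi_\lambda\le C^\lambda$. Then solutions with the same noise preserve the
order of their starting points, and $\E_{u_0}(\tilde U_\tau^+)^\lambda\sim\Pi$.
\end{lemma}
\begin{proof}
The difference $\Delta$ of two solutions satisfies
$d\Delta=(-(\lambda-1)+\vartheta_t)\Delta\,dt-\Delta\,dZ$, with $\vartheta_t\le C$. Hence
\[
\Delta_t=\Delta_0\exp\Bigl(-(\lambda-\tfrac12)t-Z_t+\int_0^t\vartheta_s\,ds\Bigr),
\]
which proves that order is preserved. Start one solution at $u_0$, and the other with law
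$\pi_\lambda$ independently of the noise. Since $\|e^{-Z_\tau}\|_{L^\lambda}=e^{\lambda\tau/2}$,
we get $\|\Delta_\tau\|_{L^\lambda}\le Ce^{-\lambda\tau/2}$. Minkowski's inequality gives
$\|\tilde U_\tau^+\|_{L^\lambda}=\Pi^{1/\lambda}(1+O(e^{-\lambda\tau/2}))$. Now raise this to
the power $\lambda$.
\end{proof}

\subsection{The Moments}
We remove the boundary by a cutoff if $\rho>0$, and by a change of measure if $\rho=0$.

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
\emph{Positive correlation.} Work under $\Prob^\lambda$, and fix
$0<\varepsilon<\varepsilon'<\min(u_0,\rho)$. Take $\mathcal I=\mathbb R$ and
$\mathsf v(u)=-b/\max(u,\varepsilon)$. The normalized speed measure $\pi_\lambda$ has density
proportional to
\[
G(u)^{-\lambda}\,\tilde g(u),\qquad
\tilde g(u):=\exp\Bigl(-2b\int_\rho^u\frac{dv}{\max(v,\varepsilon)G(v)}\Bigr),
\]
and $\tilde g$ is bounded above and away from zero. The maxima of $1/G$ and $u/G$ are at
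$\rho$ and $1$. Laplace's method gives
\[
\Pi\sim\frac{(2-2\rho)^{-\lambda}\,\tilde g(1)\sqrt{2\pi(1-\rho)/\lambda}}
{\orth^{-2\lambda}\sqrt{\pi\orth^2/\lambda}}
=C_\rho\Bigl(\frac{1+\rho}2\Bigr)^\lambda ,
\]
where we used
\[
\int_\rho^1\frac{dv}{vG(v)}=\ln\frac{\sqrt{(1+\rho)/2}}\rho+\frac{\rho\arccos\rho}{2\orth}.
\]
Also $\int|u|^\lambda\,d\pi_\lambda\le C\Pi$, since $G(-u)\ge G(u)$ for $u\ge0$. By
Lemma~\ref{lem:contract}, $\E_{u_0}(\tilde U_\tau^+)^\lambda\sim\Pi$.

Drive $U$ and $\tilde U$ by the same noise from $u_0$. They agree up to their hitting time
$T_\varepsilon$ of $\varepsilon$. Before $\zeta$, the difference $\tilde U-U$ solves a linear
equation with nonnegative forcing, so $U\le\tilde U$. By the strong Markov property,
\[
0\le\E_{u_0}(\tilde U_\tau^+)^\lambda-\E^\lambda[U_\tau^\lambda;\ \zeta>\tau]
\le\Prob^\lambda(T_\varepsilon\le\tau)\,\sup_{t\le\tau}\E_\varepsilon(\tilde U_t^+)^\lambda .
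\]
The function $u\mapsto\E_u(\tilde U_t^+)^\lambda$ is nondecreasing and has $\pi_\lambda$-mean
$\Pi$. So the supremum is at most $\Pi/\pi_\lambda([\varepsilon,\infty))\le2\Pi$ for large
$\lambda$. Next, put $t(u):=(\varepsilon'-u)^+$. On $[\varepsilon,\infty)$ we have
$\mathcal A(t^3)\le Ct-c\lambda t^2\le C/\lambda$, and $t(u_0)=0$. Dynkin's formula gives
$\Prob^\lambda(T_\varepsilon\le\tau)\le C/\lambda$. Hence
$\E^\lambda[U_\tau^\lambda;\zeta>\tau]\sim\Pi$, and \eqref{eq:red} gives the claim.

\emph{Zero correlation.} Apply \eqref{eq:doob} with $w=u^\theta$, which corresponds to using
the forward as num\'eraire. Here $\mathcal Aw/w=\theta(\theta-1)/2-(\lambda-1)\theta$ is
constant, and the new drift is $-(\lambda'-1)u+(b+1)/u$. The scale density is not integrable
at $0$ or at $\infty$, so the new diffusion $\tilde U$ stays in $(0,\infty)$. Thus
\[
M(\lambda)=u_0^\theta\,e^{\tau\lambda'(\lambda'-1)/2}\,\E_{u_0}\tilde U_\tau^{\lambda'} .
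\]
The invariant density is proportional to $u^{2b+2}(1+u^2)^{-\lambda'-b-1}$. By the beta
integral and Stirling's formula, its moment of order $\lambda'$ is
\[
\frac{\Gamma(\lambda'/2+b+3/2)\,\Gamma(\lambda'/2-1/2)}{\Gamma(b+3/2)\,\Gamma(\lambda'-1/2)}
\sim C_0\,2^{-\lambda'}\lambda^{b+1}.
\]
Lemma~\ref{lem:contract}, with $\lambda'$ for $\lambda$ and $\mathsf v(u)=(b+1)/u$, completes
the proof.
\end{proof}

\subsection{Perfect Correlation}
At $\rho=1$ the Gaussian smoothing of Lemma~\ref{lem:tauber} disappears. The forward is then a
function of the volatility path, and we can argue directly.

\begin{proposition}[Tail, $\rho=1$]\label{prop:one}
If $\rho=1$, then $\Prob(Y\ge x)\sim e^{-b}\,\overline\Phi((x+\tau/2)/\sqrt\tau)$.
\end{proposition}
\begin{proof}
Before $\zeta$, equation \eqref{eq:X} reads
\begin{equation}\label{eq:one}
U_t=1+\frac{u_0-1}{y_t}-\frac b{y_t}\int_0^t\frac{y_s}{U_s}\,ds .
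\end{equation}
Write $y_t=\exp(\lambda t+\mathsf b_t)$, where $\lambda=\tau^{-1}\ln y_\tau$ and $\mathsf b$ is
a Brownian bridge independent of $y_\tau$. Fix a continuous path $\mathsf b$ and let
$\lambda\to\infty$. Then $\inf_{t\le\tau}y_t\to1$, so eventually
$1+(u_0-1)/y_t\ge c_0:=\frac12\min(1,u_0)$ on $[0,\tau]$. Also
$\int_0^ty_s\,ds\le C_{\mathsf b}\,y_t/\lambda$. As long as $U\ge c_0/2$, the last term of
\eqref{eq:one} is therefore $O(1/\lambda)$. For large $\lambda$ it follows that $U$ never falls
to $c_0/2$, that $\zeta>\tau$, and that $U\to1$ uniformly on $[\tau/2,\tau]$. Using
\eqref{eq:one} again, we get $\lambda(U_\tau-1)\to-b$.

Let $\varphi$ be the density of $\ln y_\tau$, which is $N(-\tau/2,\tau)$, and substitute
$\ln y_\tau=x+\tau s/x$. For fixed $s$ and $\mathsf b$ we have shown that
$(x/\tau)(Y-x)\to s-b$ as $x\to\infty$. Since $X_\tau\le y_\tau+u_0$, the event $\{Y\ge x\}$
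forces $s\ge-1$ for large $x$. On that range $\varphi(x+\tau s/x)/\varphi(x)$ tends to
$e^{-s}$ and is at most $Ce^{-s}$. Dominated convergence gives
$\Prob(Y\ge x)\sim(\tau/x)\varphi(x)\int_b^\infty e^{-s}ds$, which is the claim.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

We now combine the moment asymptotics with Lemma~\ref{lem:tauber}. Recall that
$x=n+\ln u_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $-1<\rho<0$. Proposition~\ref{prop:neg} verifies the hypothesis of
Lemma~\ref{lem:tauber} with $\Sigma=\tau\orth^2$, and $1+\varpi$ is $9/8$ or $7/6$. Put $m=4$
if $b>0$ and $m=3$ if $b=0$. By the analytic implicit function theorem, $\lambda_x/x$ is a
convergent power series in $x^{-1/m}$. Hence $\Lambda^*(n+\ln u_0)/n^2$ is a convergent power
series in $n^{-1/m}$. So $\Lambda^*(n+\ln u_0)$ is a polynomial in $n^{1/m}$ up to $o(1)$.

To identify its leading terms, write $\Lambda=\Sigma\lambda^2/2+\Lambda_1$. Since
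$\Lambda_1'=O(\lambda^{1/2})$ and $\Lambda_1''=O(\lambda^{-1/2})$,
\[
\Lambda^*(x)=\frac{x^2}{2\Sigma}-\Lambda_1\Bigl(\frac x\Sigma\Bigr)
+\frac1{2\Sigma}\Lambda_1'\Bigl(\frac x\Sigma\Bigr)^2+O(x^{1/2}).
\]
If $b>0$, the third term is $\frac92\tau\rho^2b\,x/\Sigma+O(x^{3/4})$. Together with
$e_1+9\rho^2b=\orth^2(1+\frac1{16b})+4b$, this gives the coefficients in (a). If $b=0$, the
third term is $O(x^{2/3})$, and we obtain (b).

For $0\le\rho<1$, Proposition~\ref{prop:pos} gives a quadratic $\Lambda$ with $\Sigma=\tau$. If
$\rho>0$, then $\varpi=0$ and
\[
e^{-\Lambda^*(x)}=C_\rho\exp\Bigl(-\frac{(n+d_0+\tau/2)^2}{2\tau}\Bigr).
\]
If $\rho=0$, then $\varpi=-b-1$, and the same formula holds with $C_\rho$ replaced by
$C_0u_0^\theta e^{-\theta x}=C_0e^{-k}$. Now \eqref{eq:tauber} and Mills' ratio give (c), and
(d) for $\rho<1$. The case $\rho=1$ is Proposition~\ref{prop:one}. If $\rho=-1$, then
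\eqref{eq:X} gives $X_\tau\le u_0+1-y_\tau<u_0+1$ on $\{\zeta>\tau\}$, which is (e).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smile}]
The statement on $P'$ is the second half of \eqref{eq:tauber}, since $-P'(k)=(1-\beta)D(x)$.
By Theorem~\ref{thm:main}, $P(k)\sim e^{-\mathcal T(k)}$ for a smooth function $\mathcal T$
with $\mathcal T'(k)\sim k/v^2$. L'H\^opital's rule gives
\[
\mathcal C(k)=f_0\int_k^\infty e^sP(s)\,ds\sim\frac{v^2f_0e^kP(k)}k .
\]
Let $C_{\BS}(k,w)$ be the Black--Scholes price with total volatility $w$. Mills' expansion
gives, uniformly for $w$ in compact subsets of $(0,\infty)$,
\[
C_{\BS}(k,w)\sim\frac{f_0w^3}{\sqrt{2\pi}\,k^2}
\exp\Bigl(-\frac{k^2}{2w^2}+\frac k2-\frac{w^2}8\Bigr).
\]
The price is increasing in $w$. Comparison with fixed $w>v$ and $w<v$ shows that
$\sigma_{\BS}(k)\sqrt T\to v$. Equating the two asymptotic formulas at
$w=\sigma_{\BS}(k)\sqrt T$ then gives \eqref{eq:iv}. The four expansions follow by inserting
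Theorem~\ref{thm:main} in \eqref{eq:iv}.
\end{proof}

\section{Conclusion}
The right tail of the absorbed SABR model is now known up to a factor $1+o(1)$ for every
$\beta\in[0,1)$ and every correlation. For $\rho<0$ and $\beta>0$ the smile approaches its
limit from below at the slow rate $k^{-1/2}$. The rate is $k^{-2/3}$ for $\rho<0$ and
$\beta=0$, and the error is $O(k^{-1})$ for $\rho\ge0$.

The formulas do not join continuously at $\rho=0$, nor at $\beta=0$ when $\rho<0$. For
example, $\gamma_{5/4}$ diverges as $\beta\downarrow0$. Asymptotics that are uniform across
these transitions remain open. So does the case of mean-reverting volatility, where the
scaling behind Lemma~\ref{lem:red} is lost.

\end{document}
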